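\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Ho}{\mathfrak{H}}
\newcommand{\Ro}{\mathfrak{R}}
\newcommand{\Po}{\mathfrak{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\Br}{\mathcal{S}}
\newcommand{\M}{\mathbb{M}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IF}{\mathrm{IF}_\rho}
\newcommand{\Nm}{\mathrm{Nm}}
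\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Twisted Bruhat-Tits trees via extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arenas-Carmona and Bravo showed that the Bruhat-Tits trees of the splitting fields of a local quaternion division algebra fit inside one twisted tree. They also showed that a single subtree records, for all these fields, the maximal orders containing a given order. We give a short proof of this theorem that rests only on the standard form of a pair of maximal orders. It needs no Galois cohomology, Severi-Brauer varieties or visual limits. As applications, we recover their counts of integral forms, and we settle the case they left undecided for the quaternion group over imaginary quadratic fields.
\end{abstract}

\section{Introduction}

A representation of a finite group over a field can have several inequivalent models over the ring of integers, or none at all. In dimension two, counting these models amounts to counting vertices in a tree.

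Throughout, $K$, $E$, $F$ and $L$ are non-archimedean local fields of any characteristic, and $k$ is a number field. We write $\OO_F$ for the ring of integers of $F$, $\pi_F$ for a uniformizer, and $\nu_F$ for the valuation with $\nu_F(\pi_F)=1$. Orders need not have full rank. For a representation $\rho:G\to\mathrm{GL}_2(F)$, the set $\IF^G(F)$ of \emph{integral forms} consists of the $\mathrm{GL}_2(\OO_F)$-conjugacy classes of homomorphisms $G\to\mathrm{GL}_2(\OO_F)$ that are conjugate to $\rho$ over $F$. The same notation applies over $k$.

Serre \cite{SeL} determined the imaginary quadratic fields over which the faithful two-dimensional representation of the quaternion group $Q_8$ has an integral form. Aguil\'o-Vidal, Arenas-Carmona and Saavedra-Lagos \cite{AAS} counted integral forms by means of branches, the subtrees of the Bruhat-Tits tree studied in \cite{A13}. A group such as $Q_8$ lies in a division algebra, which has many minimal splitting fields, each with its own tree. To treat these fields together, Arenas-Carmona and Bravo \cite{AB} introduced a twisted tree. Their main theorem is Th.~\ref{main} below.

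The proof in \cite[\S\S3--6]{AB}, the only one we know of, realizes the tree as a space of balls and classifies its twisted forms by a cohomology set. It then distinguishes the forms coming from Severi-Brauer varieties by their invariant visual limits, and compares different fields through an inflation map. None of these steps is needed here. We attach an order $\D_x$ to every point $x$ of the tree, vertex or not, and embed the tree over $E$ in the tree over $L$ by a map $\iota$ defined by extension of scalars. A look at the entries of a $2\times2$ matrix gives
\[
\D_{\iota(x)}\cap\A_E=\D_x,
\]
and the theorem follows.

The ingredients have precedents. For matrix algebras, the embedding of a subdivided tree appears in \cite{AB19}, and it is an instance of the functoriality of buildings \cite{Ro}. Attaching orders to arbitrary points comes from the description of buildings by norms and lattice functions \cite{GI,BL}. In \cite[\S6]{AB} it is observed, once the embedding has been constructed, that it acts on vertices by extension of scalars, and the above identity is used at vertices. Our simplification is to take that observation as the definition and to use the identity at all points. This also covers two matters that the argument in \cite{AB} does not spell out: intermediate fields that are not Galois over $K$, and the last assertion of Th.~\ref{main}(2).

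The proof of Th.~\ref{main} occupies \S\ref{s:trees} and \S\ref{s:ext}. It is independent of \S\ref{s:local} and \S\ref{s:global}, which contain the applications.

\subparagraph{Convention on graphs.}
A tree is regarded as a metric space in which each edge is an interval of length one. A subgraph is a union of vertices and closed edges. It is \emph{full} if it contains every edge whose two endpoints it contains. The subdivision $\mathcal{C}(n)$ of a graph $\mathcal{C}$ has the same underlying topological space, with each edge cut into $n$ equal edges.

\section{Main results}\label{s:main}

Let $\A$ be a quaternion division algebra over $K$, and put $\A_E=E\otimes_K\A$. Fix a finite Galois extension $L/K$ and an isomorphism $f:\A_L\to\M(L)$. For an algebra $\B$ isomorphic to $\M(F)$, let $\T(\B)$ be its tree of maximal orders, that is, the Bruhat-Tits tree of $F$ (see \S\ref{s:trees}).

In \cite{AB}, the \emph{twisted form} $\hT$ corresponding to $\A$ is the tree $\T(\M(L))$ on which $\tau\in\mathrm{Gal}(L/K)$ acts by $\tau*x=a_\tau(\tau(x))$, where $a_\tau=f\tau f^{-1}\tau^{-1}$. This says that $\tau*x=f\tau f^{-1}(x)$. Hence $f$ is an equivariant isomorphism onto $\hT$ from the tree $\T(\A_L)$ with its natural Galois action, and we may write
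\[
\hT=\T(\A_L).
\]

\begin{Theorem}[{\cite[Th.~2.1]{AB}}]\label{main}
Let $\Ho$ be an order in $\A$. Let $E$ range over the fields $K\subseteq E\subseteq L$ that split $\A$, and put $\Ho_E=\OO_E\Ho$.
\begin{itemize}
\item[(1)] There is an inclusion-preserving correspondence $E\mapsto\hT_E$, where $\hT_E$ is a subspace of $\hT$ with a graph structure that makes it isomorphic to the Bruhat-Tits tree of $E$. The embedding $\hT_E\big(e(L/E)\big)\hookrightarrow\hT$ is simplicial.
\item[(2)] Let $\Br$ be the full subgraph of $\hT$ on the maximal orders of $\A_L$ containing $\Ho$. Then $\Br$ is a subtree, independent of $E$. The map $\D\mapsto\OO_L\D$ is a bijection from the maximal orders of $\A_E$ containing $\Ho_E$ onto the vertices of $\hT_E$ that lie in $\Br$. Moreover, $\Br_E=\Br\cap\hT_E$ is a subgraph of $\hT_E$.
\end{itemize}
\end{Theorem}

Lemma \ref{equations} gives explicit inequalities for $\Br$. For a finite group $G\subseteq\A^*$, let $\rho$ be the representation $G\to\A_E^*\cong\mathrm{GL}_2(E)$. The link with integral forms is the following.

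\begin{Corollary}[{\cite[Th.~2.2]{AB}}]\label{forms}
Let $\Ho=\OO_K[G]$, and let $\mathfrak{L}$ be the centralizer of $G$ in $\A$. Conjugation by $\mathfrak{L}_L^*$ acts simplicially on $\Br$, compatibly with the Galois action, and $\mathfrak{L}_E^*$ acts simplicially on $\Br_E$. The set $\IF^G(E)$ is in bijection with the set of $\mathfrak{L}_E^*$-orbits of vertices of $\Br_E$. If $\rho$ is absolutely irreducible, it is in bijection with the vertex set itself.
\end{Corollary}

The local counts in \cite[Cor.~2.1.1 and Th.~2.3--2.5]{AB} come from the next statement, as Ex.~\ref{examples} explains.

\begin{Theorem}\label{count}
Let $\Ro$ be the maximal order of $\A$, with maximal ideal $\Po$, and let $U/K$ be the unramified quadratic extension. Let $E/K$ be a finite extension splitting $\A$, with ramification index $e$ and with a residue field of $q$ elements.
\begin{itemize}
\item[(a)] The number of maximal orders of $\A_E$ containing $\Ro$ is $e+1$ if $U\subseteq E$, and $1$ otherwise.
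\item[(b)] The number of maximal orders of $\A_E$ containing $\OO_K+\Po$ is $\sum_{r=0}^{e}q^{\lfloor r/2\rfloor}$.
\end{itemize}
\end{Theorem}

Finally, let $h_k(2)$ be the order of the $2$-torsion subgroup of the class group of $k$. In \cite[Th.~2.6(c)]{AB}, the number of integral forms of $Q_8$ is only shown to be either $h_k(2)$ or $3h_k(2)$. The next result decides between the two.

\begin{Theorem}\label{global}
Let $N\not\equiv7\pmod 8$ be a square-free positive integer, and let $k=\Q(\sqrt{-N})$. For $\delta\in\{1,2\}$, put $\epsilon_\delta=1$ if $-\delta$ is a square modulo every odd prime factor of $N$, and $\epsilon_\delta=0$ otherwise. Then
\[
\sharp\IF^{Q_8}(k)=
\begin{cases}
2\epsilon_2\,h_k(2)&\text{if }N\equiv3\pmod 8,\\
(\epsilon_2+3\epsilon_1)\,h_k(2)&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

\section{Orders and trees}\label{s:trees}

Let $\B\cong\M(F)$, and let $q$ be the cardinality of the residue field of $F$. The maximal orders of $\M(F)$ are the endomorphism rings of the lattices in $F^2$, and they correspond bijectively to homothety classes of lattices. Every order stabilizes a lattice, so it lies in a maximal order. The graph $\T(\B)$ has the maximal orders of $\B$ as vertices, two of them being neighbors when their intersection has index $q$ in each. For $t\in\mathbb{R}$, set
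\begin{equation}\label{Dt}
\D^F_t=\left\{\mat abcd\in\M(F)\ :\ \nu_F(a)\geq0,\ \ \nu_F(d)\geq0,\ \ \nu_F(b)\geq t,\ \ \nu_F(c)\geq-t\right\}.
\end{equation}
The proof of Th.~\ref{main} uses only the following classical description of the tree.

\begin{Prop}[{\cite[\S II.1.1]{SeT}, \cite[\S23.5]{Vo}}]\label{tree}
The graph $\T(\B)$ is a $(q+1)$-regular tree. For any identification $\B=\M(F)$, the orders $\D_r^F$ with $r\in\Z$ are the consecutive vertices of a line. Given two vertices at distance $n$, the identification can be chosen so that they are $\D^F_0$ and $\D^F_n$.
\end{Prop}

We call such a line \emph{standard}, and parametrize it by $\mathbb{R}$, with $\D_r^F$ at the point $r$. By the last assertion, any two points of $\T(\B)$ lie on a common standard line.

To each point $x\in\T(\B)$ we attach an order $\D_x$. If $x$ is a vertex, $\D_x$ is that maximal order. If $x$ is interior to an edge, $\D_x$ is the intersection of the two endpoints. The order attached to the point $t$ of a standard line is then $\D^F_{\lfloor t\rfloor}\cap\D^F_{\lceil t\rceil}=\D^F_t$.

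For an order $\Ho\subseteq\B$, the set
\[
\Br(\Ho)=\{x\in\T(\B):\Ho\subseteq\D_x\}
\]
is, by construction, the full subgraph on the maximal orders containing $\Ho$. This is the \emph{branch} of $\Ho$. It is non-empty, and it is connected because $\D^F_s\cap\D^F_u\subseteq\D^F_t$ for $s\leq t\leq u$. Hence it is a subtree.

\section{Field extensions and twisted trees}\label{s:ext}

Let $L/E$ be any finite extension, and let $e=e(L/E)$. Let $\B\cong\M(E)$ and $\B_L=L\otimes_E\B$. An identification $\B=\M(E)$ extends to $\B_L=\M(L)$, so it determines a standard line in each of the two trees.

\begin{Lemma}\label{key}
The rule $\D\mapsto\OO_L\D$ extends to a map $\iota=\iota_{L/E}:\T(\B)\to\T(\B_L)$ that is given by $t\mapsto et$ on every standard line. This map multiplies all distances by $e$, and
\begin{equation}\label{descent}
\D_{\iota(x)}\cap\B=\D_x\qquad\text{for every }x\in\T(\B).
\end{equation}
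\end{Lemma}

\begin{proof}
Since $\pi_E\OO_L=\pi_L^e\OO_L$, any identification $\B=\M(E)$ gives
\begin{equation}\label{ascent}
\OO_L\D^E_r=\D^L_{er}\qquad(r\in\Z).
\end{equation}
Every vertex lies on a standard line, so $\D\mapsto\OO_L\D$ takes vertices to vertices. Define $\iota$ by mapping each edge linearly onto the path that joins the images of its endpoints. This definition involves no choice of coordinates. By \eqref{ascent}, $\iota$ is $t\mapsto et$ on every standard line. Any two points lie on such a line, so distances are multiplied by $e$.

Finally, $\nu_L=e\nu_E$ on $E$. For a matrix with entries in $E$, the inequalities \eqref{Dt} defining $\D^L_{et}$ are therefore those defining $\D^E_t$. This is \eqref{descent}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Apply Lemma \ref{key} to $\B=\A_E$. Let $\hT_E\subseteq\hT$ be the image of $\iota$, with the graph structure carried over from $\T(\A_E)$.

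(1) As $\iota$ multiplies distances by $e$, it is a homeomorphism onto $\hT_E$. It maps each edge linearly onto a path with $e$ edges, so $\hT_E(e)\hookrightarrow\hT$ is simplicial. If $E\subseteq E'\subseteq L$, then $\iota_{L/E}=\iota_{L/E'}\circ\iota_{E'/E}$, since both sides are $t\mapsto et$ on each standard line. Hence $\hT_E\subseteq\hT_{E'}$.

(2) We have $\Br=\Br(\Ho_L)$, which is a subtree by \S\ref{s:trees}. Since $\Ho\subseteq\A_E$, Eq.~\eqref{descent} gives, for every $x\in\T(\A_E)$,
\[
\iota(x)\in\Br\iff\Ho\subseteq\D_{\iota(x)}\iff\Ho\subseteq\D_x\iff x\in\Br(\Ho_E).
\]
Thus $\iota$ identifies $\Br(\Ho_E)$ with $\Br\cap\hT_E$. The former is a subgraph of $\T(\A_E)$ whose vertices are the maximal orders containing $\Ho_E$. Both remaining assertions follow.
\end{proof}

\begin{Remark}\label{general}
The proof does not use that $\A$ is a division algebra, nor that $L/K$ is Galois. When $L/K$ is Galois, our $\hT_E$ is the subspace considered in \cite{AB}. Indeed, identify $\A_E$ with $\M(E)$. Then $\hT_E$ is the union of the lines whose two visual limits lie in $\mathbb{P}^1(E)$. So it is the smallest subtree containing all the visual limits fixed by $\mathrm{Gal}(L/E)$.
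\end{Remark}

\begin{proof}[Proof of Cor.~\ref{forms}]
Conjugation by $u\in\mathfrak{L}_L^*$ is an automorphism of $\A_L$ fixing $\Ho$, so it acts simplicially on $\Br$. For $\tau\in\mathrm{Gal}(L/K)$ we have $\tau(u\D u^{-1})=\tau(u)\tau(\D)\tau(u)^{-1}$. If $u\in\mathfrak{L}_E^*$, conjugation by $u$ commutes with $\iota$, so it acts simplicially on $\Br_E$.

Integral forms are the isomorphism classes of $G$-stable lattices in $E^2$, that is, the $\mathfrak{L}_E^*$-orbits of such lattices. Since $\mathfrak{L}_E^*$ contains the scalars, we may replace each lattice by its endomorphism ring, which is a maximal order containing $G$. Now apply Th.~\ref{main}(2). If $\rho$ is absolutely irreducible, then $\mathfrak{L}_E^*=E^*$ acts trivially.
\end{proof}

\section{Local integral representations}\label{s:local}

Write $\nu=\nu_L$. Every homothety class of lattices in $L^2$ contains the column span of a matrix $g=\mat\lambda z01$. The class determines, and is determined by, the integer $r=\nu(\lambda)$ and the residue of $z$ modulo $\lambda\OO_L$. Denote the corresponding vertex $g\M(\OO_L)g^{-1}$ by $(z,r)$; these are the ball coordinates of \cite{AB19,AB}. Then $(0,r)=\D_r^L$, and $(z,r)$ is a neighbor of $(z,r-1)$.

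\begin{Lemma}\label{equations}
A matrix $h=\mat abcd$ with trace and determinant in $\OO_L$ belongs to the maximal order $(z,r)$ if and only if
\[
\nu(c)\geq-r\qquad\text{and}\qquad\nu\big(cz^2+(d-a)z-b\big)\geq r.
\]
\end{Lemma}

\begin{proof}
The off-diagonal entries of $g^{-1}hg$ are $c\lambda$ and $-\big(cz^2+(d-a)z-b\big)/\lambda$. If both are integral, the diagonal entries have integral sum and product, so they are integral too.
\end{proof}

Applied to generators of $\Ho$, the lemma lists the vertices of $\Br$.

\begin{proof}[Proof of Th.~\ref{count}]
Put $L=EU$ and $\pi=\pi_K$. As $L/E$ is unramified, $\nu(\pi)=e$ and $\iota_{L/E}$ is an isometry. Let $x\mapsto\bar x$ be the non-trivial automorphism of $U/K$. By \cite[Ch.~13]{Vo}, we have $\A=U\oplus jU$ with $j^2=\pi$ and $jx=\bar xj$. Moreover, $\Ro=\OO_U\oplus j\OO_U$ and $\Po=\pi\OO_U\oplus j\OO_U$.

Identify $\A_L$ with $\M(L)$ by $x\mapsto\mat x00{\bar x}$ and $j\mapsto\mat0\pi10$. Since $x-\bar x$ is a unit for some $x\in\OO_U$, the $\OO_L$-span of $\OO_U$ consists of all integral diagonal matrices. Hence the $\OO_L$-algebra spanned by $\OO_K+\Po$ is generated by $\mat0\pi00$ and $\mat0010$. Adding $\mat1000$ to these generators gives $\Ro_L$. By Lemma \ref{equations}, the vertex $(z,r)$ contains $\OO_K+\Po$ if and only if
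\begin{equation}\label{ball}
0\leq r\leq e\qquad\text{and}\qquad2\nu(z)\geq r.
\end{equation}
It contains $\Ro$ if and only if, in addition, $\nu(z)\geq r$. Thus the branch of $\Ro_L$ is the segment $[0,e]$ of the standard line.

Let $o$ be the midpoint of this segment, and put $m=\min\{r,\nu(z)\}$. The distance from $(z,r)$ to $o$ is $(r-m)+|m-e/2|$. It is at most $e/2$ exactly when $r\leq e$ and $r\leq2m$, which is \eqref{ball}. So the vertices containing $\OO_K+\Po$ are those within distance $e/2$ of $o$.

If $U\subseteq E$, then $L=E$ and (a) follows. Otherwise, the generator $\sigma$ of $\mathrm{Gal}(L/E)$ acts on $\A_L$ by $X\mapsto jX^\sigma j^{-1}$, with $X^\sigma$ computed entrywise, because this semilinear automorphism fixes $\A$. It sends $\D^L_r$ to $\D^L_{e-r}$. By Th.~\ref{main} and Remark \ref{general}, the maximal orders of $\A_E$ containing $\Ro$ are the vertices of $\hT_E$ in the segment. There is at least one, and each is fixed by $\sigma$. Hence $e$ is even and $o$ is the only such vertex. This proves (a).

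In both cases $o$ lies in the $(q+1)$-regular tree $\hT_E$. It is a vertex if $e$ is even, and the midpoint of an edge if $e$ is odd. The number of vertices of $\hT_E$ within distance $e/2$ of $o$ is therefore
\[
1+(q+1)(1+q+\dots+q^{e/2-1})\qquad\text{or}\qquad2(1+q+\dots+q^{(e-1)/2}),
\]
respectively. Each expression equals the sum in (b).
\end{proof}

The order $\Ro_L$ was described earlier in \cite{LXY}. For $Q_8$, the fact that the branch is a ball is in \cite[\S8]{AB}, and Du \cite{Du} proves it for generalized quaternion groups.

\begin{Example}\label{examples}
The Hurwitz unit group and the dicyclic group of order $12$ span maximal orders in $\big(\frac{-1,-1}{\Q}\big)$ and $\big(\frac{-3,-1}{\Q}\big)$, respectively \cite[Ch.~11]{Vo}. Their integral forms over extensions of $\Q_2$, respectively $\Q_3$, are counted by Th.~\ref{count}(a). At any other prime $p$ they span a copy of $\M(\Z_p)$, so the integral form is unique.

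The group $Q_8$ spans $\Z_2+\Po$ over $\Z_2$, so Th.~\ref{count}(b) counts its integral forms over every dyadic splitting field. The splitting subfields of $\Q_2(\sqrt{-1},\sqrt{-3},\sqrt2)$ have $(e,q)=(1,4)$, $(2,2)$, $(2,4)$, $(4,2)$ or $(4,4)$. The corresponding numbers are $2$, $4$, $6$, $10$ and $26$, as in \cite[Th.~2.5]{AB}.
\end{Example}

\section{Global integral representations of \texorpdfstring{$Q_8$}{Q8}}\label{s:global}

Now let $\A=\big(\frac{-1,-1}{\Q}\big)$. Let $\Ro$ be the Hurwitz order, and let $\Po$ be its two-sided ideal of index $4$. We use that $\Z[Q_8]=\Z+\Po$ has index $2$ in $\Ro$, and that every left ideal of $\Ro$ is principal \cite[Ch.~11]{Vo}. We also use Gauss's principal genus theorem: for an imaginary quadratic field $k$, the class of an ideal $\mathfrak{a}$ is a square if and only if $\Nm(\mathfrak{a})\in\Nm(k^*)$. The idea of applying genus theory here is Serre's \cite{SeL}, as is the criterion for $\IF^{Q_8}(k)$ to be non-empty. The factor $h_k(2)$ arises as in \cite{AAS}.

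\begin{proof}[Proof of Th.~\ref{global}]
Since $N$ is a sum of three squares, $k$ embeds in $\A$. Write $\A=k\oplus jk$, with $j$ anticommuting with $\sqrt{-N}$ and $j^2=\beta<0$, so that $\A\cong\big(\frac{-N,\beta}{\Q}\big)$. Let $V$ be $\A$ regarded as a right $k$-space. Left multiplication identifies $\A_k$ with $\mathrm{End}_k(V)$ and affords $\rho$.

A maximal order $\D$ of $\A_k$ containing $Q_8$ is determined by its completions. These are unique at the odd places, and can be chosen freely at the single dyadic place, where Th.~\ref{count} applies. If $N\equiv3\pmod8$, there are two orders $\D$, and both contain $\Ro$. Otherwise there are four, and exactly one contains $\Ro$. Put $\delta=2$ if $\Ro\subseteq\D$, and $\delta=1$ if not. It suffices to show that $\D$ accounts for $\epsilon_\delta h_k(2)$ integral forms.

Write $\D=\mathrm{End}_{\OO_k}(\Lambda)$ for a lattice $\Lambda\subset V$. By Steinitz's theorem, $\Lambda=g(\mathfrak{a}\oplus j\OO_k)$ for some fractional ideal $\mathfrak{a}$ and some $g\in\mathrm{SL}_k(V)$. The lattices with endomorphism ring $\D$ are the lattices $\Lambda\mathfrak{b}$, for fractional ideals $\mathfrak{b}$, and $\Lambda\mathfrak{b}$ is free exactly when $\mathfrak{a}\mathfrak{b}^2$ is principal. Integral forms are the free $Q_8$-stable lattices up to scalars. So $\D$ accounts for $h_k(2)$ of them if the class of $\mathfrak{a}$ is a square, and for none otherwise.

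We compute the covolume of $\Lambda$ in two ways, for the Euclidean structure given by the reduced norm. First, $k$ and $jk$ are orthogonal, so the covolume is $-\beta\,\Nm(\mathfrak{a})\,|d_k|/4$, where $|d_k|\in\{N,4N\}$ is a norm from $k$.

Second, write $\Ro\Lambda=\Ro x$ with $x\in\A^*$, and put $\Lambda'=\Lambda x^{-1}$. Then
\[
\Po=\Po\Ro\Lambda'=\Po\Lambda'\subseteq\Lambda'\subseteq\Ro,
\]
and $\Lambda'\neq\Po$ because $\Ro\Lambda'=\Ro$. Thus $[\Ro:\Lambda']$ is $1$ or $2$, and it is $1$ exactly when $\Ro\Lambda=\Lambda$, that is, when $\delta=2$. As $\Ro$ has covolume $1/2$, the covolume of $\Lambda$ is $\mathrm{nrd}(x)^2/\delta$.

Comparing the two values gives $\Nm(\mathfrak{a})\in-\beta\delta\cdot\Nm(k^*)$. By the principal genus theorem, the class of $\mathfrak{a}$ is a square if and only if $-\beta\delta$ is a norm, that is, if and only if $\big(\frac{-N,-\delta}{\Q}\big)\cong\A$. Both algebras are definite, and $\A$ splits at all odd primes. By Hilbert reciprocity, they are isomorphic if and only if $(-N,-\delta)_p=1$ for every odd prime $p$. This is the condition $\epsilon_\delta=1$.
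\end{proof}

\begin{Example}
For $N=5$ we have $(\epsilon_1,\epsilon_2)=(1,0)$, and for $N=6$ we have $(\epsilon_1,\epsilon_2)=(0,1)$. In both cases $h_k(2)=2$, so there are $6$ and $2$ integral forms, respectively. These are the values found with explicit matrices in \cite[\S9]{AB}.
\end{Example}

\begin{thebibliography}{AB19}

\bibitem[AAS]{AAS} B. Aguil\'o-Vidal, L. Arenas-Carmona and M. Saavedra-Lagos, \emph{Two dimensional integral representations via branches of the Bruhat-Tits tree}, J. Number Theory 284 (2026), 62--103.

\bibitem[A13]{A13} L. Arenas-Carmona, \emph{Eichler orders, trees and representation fields}, Int. J. Number Theory 9 (2013), 1725--1741.

\bibitem[AB19]{AB19} L. Arenas-Carmona and C. Bravo, \emph{Computing embedding numbers and branches of orders via extensions of the Bruhat-Tits tree}, Int. J. Number Theory 15 (2019), 2067--2088.

\bibitem[AB]{AB} L. Arenas-Carmona and C. Bravo, \emph{Computing quaternionic representations via twisted forms of Bruhat-Tits trees}, arXiv:2512.22713.

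\bibitem[BL]{BL} P. Broussous and B. Lemaire, \emph{Building of $\mathrm{GL}(m,D)$ and centralizers}, Transform. Groups 7 (2002), 15--50.

\bibitem[Du]{Du} Y. Du, \emph{Quaternion fixed balls and lattices of minimal covolume in $\mathrm{SL}_2$ over dyadic local fields}, arXiv:2611.28453.

\bibitem[GI]{GI} O. Goldman and N. Iwahori, \emph{The space of $\mathfrak{p}$-adic norms}, Acta Math. 109 (1963), 137--177.

\bibitem[LXY]{LXY} Q. Li, J. Xue and C.-F. Yu, \emph{Unit groups of maximal orders in totally definite quaternion algebras over real quadratic fields}, arXiv:1807.04736.

\bibitem[Ro]{Ro} G. Rousseau, \emph{Immeubles des groupes r\'eductifs sur les corps locaux}, thesis, Orsay, 1977.

\bibitem[Se80]{SeT} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Se08]{SeL} J.-P. Serre, \emph{Three letters to Walter Feit on group representations and quaternions}, J. Algebra 319 (2008), 549--557.

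\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer, 2021.

\end{thebibliography}

\end{document}
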